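\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Uniformization of CR singular Levi-flat submanifolds]{Uniformization of CR singular codimension two Levi-flat submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all germs of real-analytic Levi-flat submanifolds of codimension two in $\C^{n+1}$, with no assumption on the CR singularity. Each is given by $w=P(z,u)$, $\bar u=g(z,u)$ with $P$ and $g$ holomorphic, and the resulting pair of holomorphic mappings is a complete invariant. It follows that the Levi-foliation is never dicritical, that a germ with an isolated CR singularity is an intersection of two nonsingular Levi-flat hypersurfaces, and that the quadric $w=\bar z_1^2+\dots+\bar z_n^2$ is rigid. Formally equivalent germs are always real-analytically CR equivalent. For every quadratic type we decide whether they must also be biholomorphically equivalent. This holds for the types A.$k$ with $k\geq2$ and for type C.1 in $\C^3$. It fails in all other cases, including the elliptic ones.
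\end{abstract}

\maketitle

\section{Introduction}

The local equivalence problem in CR geometry asks when two germs of real submanifolds of $\C^{n+1}$ differ by a biholomorphism. For real-analytic Levi-flat submanifolds of codimension two, the whole problem lies at the CR singular points, since near a generic point such a submanifold is a copy of $\R^2\times\C^{n-1}$. Throughout, $n\geq 2$, and $M$ is a germ of a real-analytic submanifold given in $(z,w)\in\C^n\times\C$ by
\begin{equation}\label{eq:M}
w=\rho(z,\bar z),\qquad \rho(0)=0,\qquad \bar\partial\rho\not\equiv0 .
\end{equation}
Every codimension two germ that is not complex has this form in suitable linear coordinates. The set $M_{CR}$ of CR points is given by $\bar\partial\rho\neq0$, and $M$ is \emph{Levi-flat} if $M_{CR}$ is. In that case $M_{CR}$ carries the Levi-foliation, whose leaves are complex manifolds of dimension $n-1$.

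The corresponding objects in $\C^2$ are the real surfaces studied by Bishop \cite{Bi}. At an elliptic complex tangent, formal equivalence of surfaces implies biholomorphic equivalence, by the work of Moser--Webster \cite{MW}, Moser \cite{Mo} and Huang--Yin \cite{HY}. At a hyperbolic one it need not \cite{MW,Go}. We refer to \cite{GS} for a recent survey.

The higher dimensional theory was begun by Gong and Lebl \cite{GL}. They showed that if $M$ is Levi-flat, $\rho=O(2)$, and the quadratic part of $\rho$ is not holomorphic, then that part is equivalent to exactly one of
\begin{equation}\label{eq:types}
\begin{aligned}
&\text{(A.$k$)}\quad \bar z_1^2+\dots+\bar z_k^2,\quad 1\leq k\leq n, &\qquad&\text{(C.0)}\quad \bar z_1z_2,\\
&\text{(B.$\gamma$)}\quad |z_1|^2+\gamma\bar z_1^2,\quad \gamma\geq0, &&\text{(C.1)}\quad \bar z_1z_2+\bar z_1^2 .
\end{aligned}
\end{equation}
This is the \emph{type} of $M$, and the stable types are A.$n$ and C.1. For C.0 and C.1 they extended the Levi-foliation across the singularity, so that $M$ is a CR image of $\R^2\times\C^{n-1}$ in the sense of \cite{LMSSZ,LNR2}. For C.1 in $\C^3$ they found a formal normal form. They left open whether formal equivalence to the quadric implies biholomorphic equivalence.

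In general the leaves become singular, and $\R^2\times\C^{n-1}$ is not an adequate model. Our main result supplies the missing models. It assumes nothing about the Taylor series of $\rho$. A function on $M$ is \emph{CR} if it is CR on $M_{CR}$, and it is a \emph{first integral} if it is constant on the leaves.

\begin{thm}\label{thm:main}
Let $M$ be a Levi-flat germ of the form \eqref{eq:M}. There are holomorphic germs $g(z,u)$ and $P(z,u)$ at $0\in\C^n\times\C$, with
\begin{equation}\label{eq:cond}
g(0,u)\equiv0,\qquad g(z,0)\not\equiv0,\qquad P(0)=0,\qquad P_u\not\equiv0,
\end{equation}
such that
\begin{equation}\label{eq:unif}
M=\bigl\{\bigl(z,P(z,u)\bigr):\ \bar u=g(z,u)\bigr\}.
\end{equation}
They can be chosen so that, with $u$ regarded as a function on $M$,
\begin{enumerate}[(i)]
\item the real-analytic CR functions are exactly the convergent series in $(z,u)$;
\item the real-analytic first integrals are exactly the convergent series in $(\bar u,u)$;
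\end{enumerate}
and the same statements hold for formal series. Conversely, \eqref{eq:unif} is a Levi-flat germ of the form \eqref{eq:M} whenever \eqref{eq:cond} holds.
\end{thm}

We call a pair with all these properties a \emph{uniformization} of $M$. It gives two holomorphic mappings
\begin{equation}\label{eq:diagram}
\C^{n+1}\xleftarrow{\ \Phi\ }\C^{n+1}\xrightarrow{\ \pi\ }\C^2,\qquad
\Phi(z,u)=\bigl(z,P(z,u)\bigr),\quad \pi(z,u)=\bigl(g(z,u),u\bigr).
\end{equation}
We use coordinates $(x,u)$ on $\C^2$. The preimage under $\pi$ of the totally real plane $x=\bar u$ is
\[
N_g=\{\bar u=g(z,u)\}=\{\Im(u+g)=0\}\cap\{\Re(u-g)=0\},
\]
a transverse intersection of two nonsingular Levi-flat hypersurfaces. The mapping $\Phi$ takes $N_g$ diffeomorphically onto $M$. The diagram \eqref{eq:diagram}, together with the real plane, is a complete invariant of $M$, both formally and holomorphically; see Proposition~\ref{prop:equiv}.

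\begin{cor}\label{cor:geom}
Let $M$ be Levi-flat and CR singular at $0$, with uniformization $(g,P)$.
\begin{enumerate}[(i)]
\item The level sets of $u$ partition $M$ into complex varieties of pure dimension $n-1$, and their intersections with $M_{CR}$ are unions of leaves. Only finitely many leaves accumulate at $0$.
\item The Levi-foliation extends to a nonsingular real-analytic foliation of $M$ if and only if $dg(0)\neq0$. This is always so for the types B.$\gamma$, C.0 and C.1.
\item If the CR singularity is isolated, or has type A.$k$ with $k\geq2$, then $\Phi$ is a biholomorphism. Thus $M$ is equivalent to $N_g$.
\item If $M$ has type A.$n$, it is biholomorphically equivalent to $w=\bar z_1^2+\dots+\bar z_n^2$.
\end{enumerate}
\end{cor}

Part (i) is special to submanifolds of low codimension. The singular Levi-flat set $\Im(z_1\bar z_2)=\Im z_3=0$ has infinitely many leaves accumulating at $0$. The submanifold $w_1=\bar z_1\bar z_3$, $w_2=\bar z_2\bar z_3$ of $\C^5$ has one dimensional leaves, but its continuous first integrals are constant on the surface $z_3=0$.

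We then compare the formal and the holomorphic classifications.

\begin{thm}\label{thm:CR}
If two Levi-flat germs of the form \eqref{eq:M} are formally equivalent, there is a real-analytic diffeomorphism between them that is CR and has a CR inverse. If $\Phi$ is invertible for one of them, for instance if its CR singularity is isolated, then they are biholomorphically equivalent.
\end{thm}

\begin{thm}\label{thm:types}
Fix $n\geq2$ and a type from \eqref{eq:types}. Formal equivalence implies biholomorphic equivalence for all Levi-flat germs of this type in $\C^{n+1}$ if and only if either the type is A.$k$ with $k\geq2$, or $n=2$ and the type is C.1.
\end{thm}

In particular, the question of Gong and Lebl about the quadric has a positive answer. We do not decide whether their normal form converges for other germs. For non-exceptional hyperbolic $\gamma$, failure can already be seen by taking products with the surfaces of \cite{MW}. The other failures have three different causes. For C.0 and B.0 we use Gabrielov's divergent series with a convergent pullback \cite{Ga}. For A.1 and B.$\gamma$, $\gamma>0$, we use the \'Ecalle--Voronin moduli of a pair of tangent arcs \cite{Na,AG}. For C.1 in $\C^4$ we encode a hyperbolic Bishop surface in the higher order terms.

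Let us relate the method to earlier work. Singular Levi-flat hypersurfaces and their first integrals have been studied in \cite{BG,Br,CLN,SS}, and from there we take the idea of finding the leaves inside the Segre varieties. In that setting the Segre degenerate points are exactly the dicritical ones \cite{PSS}. Segre degenerate points occur in our setting as well, for example on the quadrics B.0 and C.0. The key observation is that the one irreducible factor of $\rho(z,\zeta)-\rho(z,\eta)$ that vanishes on $\zeta=\eta$ never degenerates. We read off $u$ from this factor, much as in the classical proof of L\"uroth's theorem. It plays the role of the primitive first integral of Mattei and Moussu \cite{MM}. For type A.$k$, $k\geq2$, our results recover the holomorphic extension of CR functions due to Lebl, Noell and Ravisankar \cite{LNR1}.

\section{The diagonal factor of the Segre relation}\label{sec:factor}

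Let $M$ be a Levi-flat germ \eqref{eq:M}. Writing $\zeta$ for $\bar z$, we identify real-analytic functions on $M$ with $\C\{z,\zeta\}$ and formal ones with $\C[[z,\zeta]]$. Conjugation becomes $f^*(z,\zeta)=\bar f(\zeta,z)$. The vector fields
\[
X_{ij}=\rho^*_{z_i}\partial_{z_j}-\rho^*_{z_j}\partial_{z_i},\qquad
Y_{ij}=\rho_{\zeta_i}\partial_{\zeta_j}-\rho_{\zeta_j}\partial_{\zeta_i}
\]
span $T^{(1,0)}M$ and $T^{(0,1)}M$ at CR points. A convergent or formal $f$ is CR when all $Y_{ij}f$ vanish. It is a first integral when all $X_{ij}f$ vanish too, that is, when $f$ and $f^*$ are both CR.

Take new variables $\eta\in\C^n$, and let $\fp\subset\C\{z,\zeta,\eta\}$ be the prime ideal generated by the $\zeta_j-\eta_j$. The function
\[
D(z,\zeta,\eta)=\rho(z,\zeta)-\rho(z,\eta)
\]
lies in $\fp$ but not in $\fp^2$. Hence
\[
D=\chi\,c,\qquad \chi\in\fp\ \text{irreducible},\qquad c\notin\fp ,
\]
and $\chi$ is unique up to a unit. By uniqueness, $\chi(z,\eta,\zeta)$ is a unit times $\chi(z,\zeta,\eta)$. Let $E$ be a small irreducible representative of $\{\chi=0\}$. We let $X_{ij}$ and $Y_{ij}$ act with $\eta$ held fixed.

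\begin{lemma}\label{lem:inv}
The functions $X_{ij}\chi$ and $Y_{ij}\chi$ are divisible by $\chi$.
\end{lemma}

\begin{proof}
Choose $a$ near $0$ with $\partial_\zeta\rho(a,\bar a)\neq0$. Since $\partial_\zeta\rho=c\,\partial_\zeta\chi$ on $\zeta=\eta$, the factor $c$ does not vanish at $(a,\bar a,\bar a)\in E$. By irreducibility, it suffices to show that $X_{ij}D$ and $Y_{ij}D$ vanish on $E$ near this point. Clearly $Y_{ij}D=0$.

Near its point over $a$, the submanifold $M$ is $\{\Im k=0\}$ for a holomorphic submersion $k$ to $\C^2$. The components of $k(z,\rho(z,\zeta))$ are real and CR on $M$, so the $X_{ij}$ annihilate them. Let $H(z,\zeta)\subset\C^n$ be the hyperplane spanned by the $X_{ij}(z,\zeta)$. Counting dimensions, we find that
\[
\ker dk\big|_{(z,\rho(z,\zeta))}=\bigl\{\bigl(v,\,v\cdot\rho_z(z,\zeta)\bigr):v\in H(z,\zeta)\bigr\}.
\]
If $\rho(z,\zeta)=\rho(z,\eta)$, the left side is the same for $\zeta$ and for $\eta$. Therefore $v\cdot\rho_z(z,\zeta)=v\cdot\rho_z(z,\eta)$ for every $v\in H(z,\zeta)$. This says that $X_{ij}D=0$.
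\end{proof}

The next lemma is the reason that no nondegeneracy hypothesis is needed. It is false without Levi-flatness, as $\rho=|z|^2$ shows.

\begin{lemma}\label{lem:nondeg}
We have $\chi(0,0,\eta)\not\equiv0$.
\end{lemma}

\begin{proof}
We first show that $\chi(0,\zeta,\eta)\not\equiv0$. Suppose otherwise, and put
\[
\theta=\rho^*(z,\zeta)-\rho^*(0,\zeta).
\]
This series is nonzero and does not involve $\eta$. So it is not in $\fp$, and $\chi$ does not divide it. Also, $\chi$ does not divide all the $\chi_{z_j}$. If it did, it would divide all its $z$-derivatives of every order. These would then vanish on $z=0$, forcing $\chi=0$. It follows that
\[
A=E\cap\bigl(\{\theta=0\}\cup\{\partial_z\chi=0\}\bigr)
\]
has dimension at most $3n-2$. For almost every small $(\zeta,\eta)$, the slice of $A$ over $(\zeta,\eta)$ has dimension at most $n-2$.

Fix such a point. The slice of $E$ over it contains $z=0$. Let $V$ be an irreducible component of this slice through $z=0$. Then $\dim V\geq n-1$, so $V\setminus A$ is dense in $V$. On $V\setminus A$ the conormal of $V$ is spanned by $\partial_z\chi$, and Lemma~\ref{lem:inv} gives $\partial_z\theta\wedge\partial_z\chi=0$. Hence $\theta$ is constant on $V$. Its value at $z=0$ is zero, so $V\subset A$, a contradiction.

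Now write $\rho=\sum\rho_\alpha(\zeta)z^\alpha$ and compare the terms of lowest degree in $z$ in $D=\chi c$. We find that $\chi(0,\zeta,\eta)$ divides $\rho_\alpha(\zeta)-\rho_\alpha(\eta)$ for some nonconstant $\rho_\alpha$. Setting $\zeta=0$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:div}
If $f\in\C[[z,\zeta]]$ is CR, then $\chi$ divides $f(z,\zeta)-f(z,\eta)$ in $\C[[z,\zeta,\eta]]$.
\end{lemma}

\begin{proof}
An irreducible convergent series is formally irreducible, for instance by \cite{Ar}. So $\C[[z,\zeta,\eta]]/(\chi)$ is a domain, and it embeds in its localization $B$ at the ideal generated by $\fp$.

We may assume $\rho_{\zeta_1}\not\equiv0$. Then $\rho_{\zeta_1}$ and $\chi_{\zeta_1}$ are not in $\fp$. Thus $B$ is a regular local ring with parameters $t_j=\zeta_j-\eta_j$, $2\leq j\leq n$. By Lemma~\ref{lem:inv}, the fields $\rho_{\zeta_1}^{-1}Y_{1j}$ act as derivations of $B$. They send $t_i$ to $\delta_{ij}$, so they induce the partial derivatives $\partial/\partial t_j$ on the associated graded ring. That ring is a polynomial ring over a field of characteristic zero.

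The element $f(z,\zeta)-f(z,\eta)$ lies in the maximal ideal of $B$ and is annihilated by these derivations. If it were nonzero, its initial form would have positive degree and vanishing partial derivatives. So it is zero.
\end{proof}

\section{Uniformization and equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nondeg}, there is $v\in\C^n$ such that $\chi(0,0,sv)$ has finite order $d\geq1$ in $s\in\C$. Let
\[
W(z,\zeta,s)=s^d+a_1(z,\zeta)s^{d-1}+\dots+a_d(z,\zeta)
\]
be the Weierstrass polynomial of $\chi(z,\zeta,sv)$. If $L$ is one of the $X_{ij}$ or $Y_{ij}$, then $W$ divides $LW$ by Lemma~\ref{lem:inv}. As $LW$ has degree less than $d$ in $s$, it vanishes. Thus
\[
u:=a_d
\]
is a first integral. It is a unit times $\chi(z,\zeta,0)$. Since $\chi\in\fp$, we have $u(z,0)=0$. By the symmetry of $\chi$, the series $u(0,sv)$ has order exactly $d$.

Let $f$ be CR. With a new variable $t$, Weierstrass division gives
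\begin{equation}\label{eq:division}
f(z,sv)=q(z,s,t)\bigl(u(z,sv)-t\bigr)+\sum_{j<d}f_j(z,t)s^j ,
\end{equation}
where the $f_j$ converge if $f$ does. Substitute $t=u(z,\zeta)$. By Lemma~\ref{lem:div}, both $u(z,sv)-u(z,\zeta)$ and $f(z,sv)-f(z,\zeta)$ are divisible by $W$. Hence so is
\[
f(z,\zeta)-\sum_{j<d}f_j\bigl(z,u(z,\zeta)\bigr)s^j .
\]
This expression has degree less than $d$ in $s$, so it is zero, and $f=f_0(z,u)$. Any series $f_0$ with this property is the remainder in \eqref{eq:division}, so $f_0$ is unique. Every series in $(z,u)$ is CR, and (i) follows.

Applying (i) to the CR functions $\rho$ and $u^*$, we get $\rho=P(z,u)$ and $u^*=g(z,u)$. From $u^*(0,\zeta)=0$ and $u(0,\zeta)\not\equiv0$ we get $g(0,\cdot)\equiv0$. Moreover $g(z,0)=u^*(z,0)\not\equiv0$, and $P_u\not\equiv0$ because $\partial_\zeta\rho\not\equiv0$. Since $g_u(0)=0$, the equation $\bar u=g(z,u)$ has a unique small solution $u$ for each small $z$. This proves \eqref{eq:cond} and \eqref{eq:unif}.

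Next let $f$ be a first integral. By (i) for $f$ and $f^*$, we can write $f=A(z,u)=B(\zeta,u^*)$. Setting $\zeta=0$ gives $A(z,0)=B(0,g(z,0))$. Thus $A(z,u)-B(0,g(z,u))$ is divisible by $u$, that is,
\[
f=B(0,u^*)+uf_1 .
\]
The series $f_1$ is again a first integral. Iterating, we obtain a formal series $\varphi(x,u)$ with $f=\varphi(u^*,u)$, or equivalently $A(z,u)=\varphi(g(z,u),u)$. Now $g(s\bar v,0)$ has order $d$ in $s$, and $\varphi(x,u)$ is the remainder of $A(s\bar v,u)$ on Weierstrass division by $g(s\bar v,u)-x$. So $\varphi$ is unique, and it converges if $f$ does. This proves (ii).

Finally, suppose that $(g,P)$ satisfies \eqref{eq:cond}. Then $N_g$ is a graph $u=u(z,\bar z)$, and $u(0,\zeta)=\bar g(\zeta,0)\not\equiv0$. So no nonzero holomorphic germ in $(z,u)$ vanishes on $N_g$. On a dense open subset of $N_g$, therefore, $\pi$ is a submersion and $\Phi$ is a local biholomorphism. At these points $\Phi(N_g)$ is equivalent to $\R^2\times\C^{n-1}$.
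\end{proof}

If \eqref{eq:cond} holds and $dg(0)\neq0$, then $\pi$ is a submersion at $0$, and $N_g$ is $\R^2\times\C^{n-1}$ in suitable coordinates. Properties (i) and (ii) are then immediate, so $(g,P)$ is a uniformization. All our examples will be of this kind.

For a series $f(x,u)$ put $f^\dagger(x,u)=\bar f(u,x)$. A mapping $h=(h_1,h_2)$ of $\C^2$ is \emph{real} if $h_2=h_1^\dagger$, that is, if it preserves the plane $x=\bar u$. All mappings fix the origin. Primes refer to a second submanifold and never denote derivatives.

\begin{prop}\label{prop:equiv}
Fix uniformizations of $M$ and $M'$. An invertible holomorphic (resp.\ formal) mapping $F$ takes $M$ to $M'$ if and only if there are invertible holomorphic (resp.\ formal) mappings $G$ of $\C^{n+1}$ and $h$ of $\C^2$, with $h$ real, such that
\begin{equation}\label{eq:triple}
\Phi'\circ G=F\circ\Phi,\qquad \pi'\circ G=h\circ\pi .
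\end{equation}
\end{prop}

\begin{proof}
Given \eqref{eq:triple}, the second identity shows that $G$ takes $N_g$ to $N_{g'}$. The first then shows that $F$ takes $M$ to $M'$.

Conversely, $F$ induces an isomorphism between the rings of functions on $M'$ and on $M$, and it commutes with conjugation. A function $f$ is CR exactly when $df\wedge dz_1\wedge\dots\wedge dz_n\wedge dw=0$ on $M$. So the isomorphism matches the CR functions, and hence the first integrals. By Theorem~\ref{thm:main}, these two subrings are the power series rings in $(z,u)$ and in $(x,u)$. The induced isomorphisms are the pullbacks by the required $G$ and $h$.
\end{proof}

\section{The Levi-foliation and the CR singular set}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Differentiating $u=\bar g(\zeta,g(z,u))$, we see that $\partial_\zeta u$ is a unit times the conjugate of $\partial_zg$. Since $\partial_\zeta\rho=P_u\,\partial_\zeta u$, the CR singular set of $M$ is the image of
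\begin{equation}\label{eq:sing}
N_g\cap\bigl(\{P_u=0\}\cup\{\partial_zg=0\}\bigr).
\end{equation}

The level set $u=c$ is the graph of $P(\cdot,c)$ over the complex hypersurface $g(z,c)=\bar c$. By \eqref{eq:sing}, its CR singular points form a complex subvariety. The rest is a smooth integral manifold of the Levi-foliation. So each irreducible component contains at most one leaf. A leaf that accumulates at $0$ lies in $u=0$, and (i) follows.

If $dg(0)\neq0$, then $u\colon M\to\C$ is a submersion, and its fibers extend the foliation. Conversely, a nonsingular extension has a first integral with nonzero differential at $0$. This first integral is a series in $(\bar u,u)$, so $du(0)\neq0$, and $dg(0)\neq0$.

To compare with the types, note that if $dg(0)=0$, then $u=\bar g(\bar z,0)+O(3)$ and
\begin{equation}\label{eq:case1}
\rho=P(z,0)+P_u(0)\,\bar g(\bar z,0)+O(3).
\end{equation}
There are no terms $z_i\bar z_j$ here, which completes (ii). If $dg(0)\neq0$, then $P_u(0)=0$ by \eqref{eq:sing}. In this case $u=\lambda(\bar z)+O(2)$ and
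\begin{equation}\label{eq:case2}
\rho=P(z,0)+\lambda(\bar z)\ell(z)+a\lambda(\bar z)^2+O(3),
\end{equation}
with $\lambda,\ell$ linear and $a\in\C$. So type A.$k$ with $k\geq2$ occurs only in \eqref{eq:case1}, and only with $P_u(0)\neq0$.

Now suppose $P_u(0)=0$, and let $S=\{P_u=0\}$, which has pure dimension $n$. If $S\cap\pi^{-1}(0)$ has positive dimension, the CR singularity is not isolated. Otherwise $n=2$, and $\pi|_S$ is finite and hence open. Then $S$ contains points near $0$ over all small points of the real plane. These lie in $N_g$, so again the CR singularity is not isolated. This proves (iii).

For type A.$n$, we know that $M$ is equivalent to $N_g$. By \eqref{eq:case1}, $g(z,0)$ has a nondegenerate critical point at $0$. The Morse lemma with a parameter gives coordinates $(\xi,u)$ in which
\[
g=\xi_1^2+\dots+\xi_n^2+b(u),\qquad b=O(2).
\]
Put $\omega=u-\bar b(g)$. Then $(\xi,\omega)$ are holomorphic coordinates. On $N_g$ we have $\bar\omega=g-b(u)=\xi_1^2+\dots+\xi_n^2$, which proves (iv).
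\end{proof}

\section{From formal equivalence to CR equivalence}

We use the following theorem of Denef and Lipshitz \cite[Theorem 5.1]{DL}; see also \cite[\S5.3.3]{Ro}. Let $f(t,z,a,b)$ be a vector of convergent real power series, where $t$ is a \emph{single} variable. Then every formal real solution $a(t)$, $b(t,z)$ of $f=0$ without constant terms can be approximated to any order by convergent real solutions in which $a$ depends only on $t$.

To reach this situation we work modulo the discriminant of $\pi$. Passing to the discriminant is a familiar step for left-right equivalence of mappings; compare \cite{Ke}.

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
Let $(\hat F,\hat G,\hat h)$ be a formal solution of \eqref{eq:triple}. It suffices to find convergent invertible $G$ and $h$, with $h$ real and $\pi'\circ G=h\circ\pi$. Indeed, $\Phi'\circ G\circ(\Phi|_{N_g})^{-1}$ is then the required diffeomorphism. If $\Phi$ is invertible, so is $\Phi'$ by \eqref{eq:triple}, and $\Phi'\circ G\circ\Phi^{-1}$ is a biholomorphic equivalence.

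If $\pi$ is a submersion, so is $\pi'$, and we can take $h=\id$. Assume then that $dg(0)=0$. Let $J=(g_{z_1},\dots,g_{z_n})\subset\C\{z,u\}$ be the ideal of maximal minors of $d\pi$.

We claim that $\delta\circ\pi\in J$ for some nonzero $\delta\in\C\{x,u\}$. Let $C$ be an irreducible component of the zero set of $J$. If $u\equiv0$ on $C$, then $\pi(C)$ lies in a line. Otherwise, since $dg\wedge du=0$ on $C$, the fibers of $\pi|_C$ have dimension $\dim C-1$ at every point. By Remmert's rank theorem, $\pi$ maps the germ $C$ into a curve germ. The Nullstellensatz now gives the claim. Note that $\delta(0)=0$. Replacing $\delta$ by $\delta\delta^\dagger$, we may assume that $\delta$ is real on the plane $x=\bar u$.

Choose linear coordinates $(y_1,y_2)$ on $\C^2$ that are real on this plane and in which $\delta^3$ is regular in $y_2$, of order $m$ say. We write all mappings to $\C^2$ in these coordinates, so that $\delta$ and $\hat h$ have real coefficients. Weierstrass division gives
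\[
\hat h=\sum_{j<m}\hat r_j(y_1)\,y_2^j+\delta^3\hat q,\qquad \hat r_j\in\R[[y_1]]^2 .
\]
We have $y_1=\alpha x+\bar\alpha u$ with $\alpha\neq0$, and $dg(0)=0$. So $t=y_1\circ\pi$ and $z$ are coordinates on $\C^{n+1}$. Consider the equation
\begin{equation}\label{eq:nested}
\pi'(G)=\sum_{j<m}r_j(t)\,(y_2\circ\pi)^j+(\delta\circ\pi)^3\,Q
\end{equation}
in the unknowns $r_j(t)$, $G(t,z)$ and $Q(t,z)$. It has the formal solution $\hat r_j$, $\hat G$, $\hat q\circ\pi$.

Subtract the constant terms of the unknowns, and split the coefficients of $G$, of $Q$ and of the equation into real and imaginary parts. The theorem of Denef and Lipshitz gives a convergent solution of \eqref{eq:nested} with $r_j\in\R\{t\}^2$ and with the same $1$-jet as the formal one. Then $G$ and the real mapping $h=\sum r_j(y_1)y_2^j$ are invertible. Writing $\Delta=\delta\circ\pi$, we have
\[
h^{-1}\circ\pi'\circ G=\pi+\Delta^3Q_1
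\]
for some holomorphic $Q_1$.

We remove the last term by Tougeron's argument \cite{To}. As $\Delta\in J$, there is a holomorphic matrix $B$ with $d\pi\cdot B=\Delta I_2$. For $v\in\C^2$, Taylor's formula gives
\[
\pi\circ(\id+\Delta Bv)=\pi+\Delta^2\bigl(v+R(z,u,v)\bigr),
\]
where $R$ is holomorphic and of order at least $2$ in $v$. The implicit function theorem solves $v+R=\Delta Q_1$ by a holomorphic $v(z,u)$ with $v(0)=0$. The mapping $G_1=\id+\Delta Bv$ is tangent to the identity, and $\pi'\circ G\circ G_1^{-1}=h\circ\pi$.
\end{proof}

With Corollary~\ref{cor:geom}(iii), this proves Theorem~\ref{thm:types} for the types A.$k$, $k\geq2$. The next four sections treat the other types.

\section{Convergence for type C.1 submanifolds in $\C^3$}

\begin{prop}
Let $M,M'\subset\C^3$ be formally equivalent Levi-flat germs of type C.1. Either both are biholomorphically equivalent to the quadric, or every formal equivalence between them converges.
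\end{prop}

\begin{proof}
We may assume $\rho=\bar z_1z_2+\bar z_1^2+O(3)$. By \eqref{eq:case2}, after rescaling $u$ we have $g=z_1+O(2)$ and $P=uz_2+u^2+O(3)$. So $\Phi$ is two-sheeted. Its only nontrivial deck transformation, even formally, is a holomorphic involution
\[
\sigma(z,u)=\bigl(z,-u-z_2+O(2)\bigr).
\]
We arrange the same for $M'$. Any formal solution $(F,G,h)$ of \eqref{eq:triple} satisfies $G\circ\sigma=\sigma'\circ G$.

The mapping $\pi$ takes the fixed surface of $\sigma$ isomorphically to $\C^2$. Along that surface, $d\pi$ takes the $(-1)$-eigenlines of $d\sigma$ to a holomorphic line field on $\C^2$, which is $dx=0$ at the origin. Choose a first integral $x_1=x+O(2)$ of this line field, and compose $\pi$ with the real mapping $(x_1,x_1^\dagger)$. Do the same for $\pi'$, and change $h$ accordingly. Both line fields are now $dx=0$. Since $h$ matches them and is real,
\[
h(x,u)=\bigl(b(x),\bar b(u)\bigr)
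\]
for an invertible formal series $b$.

Let $(x,u)$ now denote the components of the new $\pi$, and $(\tilde x,\tilde u)$ those of $\pi\circ\sigma$. Then $(x,u,\tilde u)$ are coordinates on $\C^3$, the fixed surface is $\tilde u=u$, and
\[
G(x,u,\tilde u)=\bigl(b(x),\bar b(u),\bar b(\tilde u)\bigr),\qquad \tilde x'\circ G=b(\tilde x).
\]

Suppose first that $\tilde x\equiv x$. Then $x$, $-u-\tilde u$ and $-u\tilde u$ generate the $\sigma$-invariant functions, so they are coordinates on the target of $\Phi$. In these coordinates $M$ is $w=\bar z_1z_2+\bar z_1^2$. We also have $\tilde x'\equiv x'$, so the same holds for $M'$.

Otherwise, expand in powers of $\tilde u-u$:
\[
\tilde x-x=c(x,u)(\tilde u-u)^m+\cdots,\qquad c\not\equiv0,\quad m\geq1 .
\]
The exponent $m$ is the same for $M'$, and comparing leading coefficients gives
\[
\dot b(x)\,c(x,u)=\dot{\bar b}(u)^m\,c'\bigl(b(x),\bar b(u)\bigr),
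\]
where a dot denotes the derivative. The terms of lowest order in $u$ yield
\[
\dot b(x)\,c_1(x)=c_2\bigl(b(x)\bigr)
\]
for nonzero convergent series $c_1,c_2$ in one variable. They have the same order $r$.

If $r=0$, then $b$ converges by Cauchy's theorem. If $r\geq1$, the forms $dx/c_j$ have the same residue $a$. They have primitives $x^{1-r}A_j(x)+a\log x$ with $A_j$ holomorphic. Here $A_2(0)\neq0$ if $r\geq2$, and $a\neq0$ if $r=1$. Writing $b=x\beta(x)$ and integrating, we obtain
\[
\beta^{1-r}A_2(x\beta)+x^{r-1}(a\log\beta+\mathrm{const})=A_1(x).
\]
The $\beta$-derivative of the left side is nonzero at $(0,\beta(0))$, so $\beta$ converges by the implicit function theorem.

Thus $G$ converges, and so does $F\circ\Phi=\Phi'\circ G$. Being $\sigma$-invariant, this mapping is a holomorphic function of $\Phi$. Hence $F$ converges.
\end{proof}

\section{Divergence for type C.0 and B.0 submanifolds}

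In this section and the next two, $g$ and $P$ involve only the first few $z_j$, and the other variables are free. We construct each formal equivalence in the lowest dimension and extend it by the identity. The proofs of inequivalence are valid in every dimension.

For $k=1,2$, let $P=P'=z_1u$ and
\begin{equation}\label{eq:gab}
g'=z_2^k+z_1e^u,\qquad
g=g'+z_2^k\sum_{m\geq1}\sum_{j>m}\frac{m!}{j!}\,z_1^mu^j .
\end{equation}
The double series, which is modeled on \cite{Ga}, converges because $m!/j!\leq1$. For $k=1$ both submanifolds have the form $w=z_1(\bar z_1+\bar z_2)+O(3)$, of type C.0. For $k=2$ both have the form $w=|z_1|^2+O(3)$, of type B.0.

\begin{prop}
The submanifolds $M$ and $M'$ given by \eqref{eq:gab} are formally but not biholomorphically equivalent.
\end{prop}

\begin{proof}
Define formal series
\[
U=1+z_2^k\sum_{m\geq1}m!\,z_1^{m-1},\qquad
T=\sum_{m\geq1}\sum_{j=0}^m\frac{m!}{j!}\,z_1^{m-j}w^j .
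\]
Let $F=\bigl(z_1U,\ z_2(1-T)^{1/k},\ wU\bigr)$ and $G=(F_1\circ\Phi,F_2\circ\Phi,u)$. Then $\Phi'\circ G=F\circ\Phi$, and
\[
g'\circ G=z_2^k(1-T\circ\Phi)+z_1Ue^u=g .
\]
So \eqref{eq:triple} holds with $h=\id$.

Now suppose that $(F,G,h)$ is a convergent solution of \eqref{eq:triple}, and put $f_j=F_j\circ\Phi$. Then
\begin{equation}\label{eq:gab2}
f_{n+1}=h_2(g,u)\,f_1,\qquad h_1(g,u)=f_2^k+f_1\,e^{h_2(g,u)} .
\end{equation}
In any series pulled back by $\Phi$, the coefficient of $z^\alpha$ is a polynomial in $u$ of degree at most $\alpha_1$. The Jacobian determinants of $\Phi$ and $\Phi'$ equal $z_1$, so $f_1$ is $z_1$ times a unit. Setting $z_1=0$ in \eqref{eq:gab2}, we see that $h_1(z_2^k,u)$ does not depend on $u$. Hence $h=(b(x),\bar b(u))$.

Compare the coefficients of the monomial $z_1$ in \eqref{eq:gab2}. We obtain polynomials $p_1,p_2,q$ of degree at most one, with $q(0)\neq0$, such that
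\[
p_1(u)=\bar b(u)q(u),\qquad \dot b(0)e^u=p_2(u)+q(u)e^{\bar b(u)} .
\]
The first identity gives $\bar b(u)=\lambda u/(1+\mu u)$ with $\lambda\neq0$. By the second, $e^{\bar b}$ is meromorphic on $\C$, so $\mu=0$. Distinct exponentials are linearly independent over $\C[u]$, so $\lambda=1$.

Thus $h=\id$ and $g=f_2^k+f_1e^u$. For $m\geq1$, the coefficient of $z_1^mz_2^k$ in $g$ is $m!\,e^u$ plus a polynomial. The same coefficient of $f_1$ must therefore be $m!$, and $f_1$ diverges.
\end{proof}

\section{Divergence for the other Bishop-like submanifolds}

We begin with a remark used here and in the next section.

\begin{lemma}\label{lem:basis}
Suppose that $P(0,u)$ has order $2$, and regard $\C[[z,u]]$ as a module over $\C[[z,w]]$ by $w=P(z,u)$. For any $u'=u+O(2)$, this module is free with basis $1,u'$. The two coefficients of a series that is $O(6)$ in $(z,u)$ are $O(3)$ in $(z,w)$.
\end{lemma}

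\begin{proof}
By Weierstrass division, $1,u$ is a basis. If $\fm=(z,w)$, then $\fm\,\C[[z,u]]=(z,u^2)$, which contains $(z,u)^2$. So $1,u'$ is a basis by Nakayama's lemma, and $(z,u)^6\subset\fm^3\C[[z,u]]$.
\end{proof}

For a nonzero real convergent series $\varphi$ with $\varphi(0)=0$, let
\[
\Gamma_\varphi=\{\tau+i\tau\varphi(\tau):\tau\in\R\}.
\]
These are the germs of real-analytic arcs in $\C$ that are tangent to $\R$ and distinct from it. By \cite{Na,AG}, a formal conformal class of pairs $(\R,\Gamma_\varphi)$ can contain infinitely many holomorphic classes. So there are $\varphi,\varphi'$ with the following two properties. An invertible real formal series $\psi$ takes $\Gamma_\varphi$ to $\Gamma_{\varphi'}$. No biholomorphic germ takes $\R\cup\Gamma_\varphi$ to $\R\cup\Gamma_{\varphi'}$.

Moving $\Gamma_{\varphi'}$ by the inverse of a Taylor polynomial of $\psi$, we may assume that $\psi=\id+O(\nu)$ with $\nu=\operatorname{ord}\varphi+4$. Then $\varphi'-\varphi=O(\nu-1)$.

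Fix $\gamma\in(0,\infty]$. Let $q_\gamma=xu+\gamma(x^2+u^2)$, with $q_\infty=x^2+u^2$. In suitable linear coordinates $(y_1,y_2)$ that are real on $x=\bar u$, the form $q_\gamma$ is $y_1^2+y_2^2$, $y_1^2-y_2^2$ or $y_1^2$. In these three cases let $(\epsilon,l)$ be $(1,2)$, $(-1,2)$ and $(1,4)$ respectively. Put
\[
s=y_1^2,\qquad t=y_1^2+\epsilon y_2^l,\qquad Z(x,u)=t+is\varphi(t),
\]
and define $M$ by
\begin{equation}\label{eq:horn}
g=z_1+z_2u,\qquad P=Z(z_1+z_2u,u).
\end{equation}
Define $Z'$ and $M'$ in the same way from $\varphi'$. Both submanifolds have the form $w=q_\gamma(z_1,\bar z_1)+O(3)$. So they have type B.$\gamma$, or type A.1 if $\gamma=\infty$.

\begin{prop}
The submanifolds $M$ and $M'$ given by \eqref{eq:horn} are formally but not biholomorphically equivalent.
\end{prop}

\begin{proof}
We first treat $s,t$ as independent real variables and write
\[
\psi\bigl(t+is\varphi(t)\bigr)=t'+im .
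\]
The argument of $\psi$ is $t$ times a unit, and $\psi$ is real. By the choice of $\nu$,
\[
t'=t\bigl(1+O(3)\bigr),\qquad m=s\varphi(t)\bigl(1+O(3)\bigr),\qquad \varphi'(t')=\varphi(t)\bigl(1+O(3)\bigr).
\]
Hence $s':=m/\varphi'(t')=s(1+O(3))$ is a real formal series. Since $\psi$ takes $\Gamma_\varphi$ to $\Gamma_{\varphi'}$, we have $s'=t'$ when $s=t$. So $t'-s'=(t-s)(1+O(3))$. The real formal mapping
\[
h(y_1,y_2)=\Bigl(y_1\bigl(s'/s\bigr)^{1/2},\ y_2\bigl((t'-s')/(t-s)\bigr)^{1/l}\Bigr)=\id+O(6)
\]
satisfies $s\circ h=s'$ and $t\circ h=t'$. Therefore $Z'\circ h=\psi\circ Z$.

Let $(x',u')=h(g,u)$. By Lemma~\ref{lem:basis}, we can write $x'=F_1+F_2u'$ with $F_j(z,w)=z_j+O(3)$. Then $F=(F_1,F_2,\psi(w))$, $G=(F_1\circ\Phi,F_2\circ\Phi,u')$ and $h$ satisfy \eqref{eq:triple}.

Now suppose that $(F,G,h)$ is a convergent solution of \eqref{eq:triple}, and let $R=Z'\circ h$. Then $R\circ\pi=F_{n+1}\circ\Phi$. Differentiating in $u$ with $z$ fixed gives
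\[
z_2R_x+R_u=(\partial_wF_{n+1})\,(z_2Z_x+Z_u).
\]
Here $x,u,z_2,\dots,z_n$ can be taken as independent variables. So $dR\wedge dZ=0$ wherever $Z_x\neq0$ and $Z_u/Z_x$ is small.

The function $Z=y_1^2(1+i\varphi(t))+\epsilon y_2^l$ has an isolated critical point, so $(Z_x,Z_u)$ is an open mapping. The set just described therefore has interior points arbitrarily near $0$, and $dR\wedge dZ\equiv0$. Since $Z$ is not a power, the factorization theorem of \cite{MM} gives $R=\psi_1\circ Z$ with $\psi_1$ holomorphic. Both $R$ and $Z$ have order $2$, so $\psi_1$ is invertible.

As $h$ is real, we also have $Z'^\dagger\circ h=\bar\psi_1\circ Z^\dagger$. Thus $\psi_1\times\bar\psi_1$ takes the critical values of $(Z,Z^\dagger)$ to those of $(Z',Z'^\dagger)$. The Jacobian determinant of $(Z,Z^\dagger)$ is a nonzero constant times $y_1y_2^{l-1}\varphi(t)$. The images of $y_1=0$ and $y_2=0$ are the complexifications of $\R$ and $\Gamma_\varphi$, and the image of $t=0$ is the origin. Hence $\psi_1$ takes $\R\cup\Gamma_\varphi$ to $\R\cup\Gamma_{\varphi'}$, a contradiction.
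\end{proof}

\section{Divergence for type C.1 submanifolds in higher dimensions}

By \cite{MW} or \cite{Go}, there are real-analytic surfaces $\Sigma,\Sigma'\subset\C^2$ with Bishop invariant in $(1/2,\infty)$ that are formally but not biholomorphically equivalent. Moving $\Sigma'$ by a biholomorphism, we can make the formal equivalence $f=(f_1,f_2)$ agree with the identity to as high an order as we wish.

Write $\Sigma$ as $w=r(x,u)$ with $u=\bar x$. The Weierstrass polynomial of $r-w$ in $u$ has the form $u^2+pu-q$, with $q_w(0)\neq0$. We take $q$ as the new $w$, and do the same for $\Sigma'$. Then $r$ and $r'$ become the solutions of
\[
w=u^2+p(x,w)u\qquad\text{and}\qquad w=u^2+p'(x,w)u .
\]
If the order above was high enough, then $p'-p=O(2)$ and $f=\id+O(6)$ in the new coordinates. Define $M$ by
\begin{equation}\label{eq:C1}
P=u^2+z_2u,\qquad g=z_1+z_3\,u\,K(z,P),\qquad K(z,w)=z_2-p(z_1,w).
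\end{equation}
Define $K'$ and $M'$ in the same way from $p'$. Both submanifolds have type C.1.

\begin{prop}
For $n\geq3$, the submanifolds $M$ and $M'$ given by \eqref{eq:C1} are formally but not biholomorphically equivalent.
\end{prop}

\begin{proof}
Let $h$ be the real formal mapping with $h_1=f_1(x,r(x,u))$. Then $h=\id+O(6)$ and $r'\circ h=f_2(x,r)$. Put $(x',u')=h(g,u)$. By Lemma~\ref{lem:basis}, there are $F_1,F_2,F_4,\Lambda\in\C[[z,w]]$ with
\begin{equation}\label{eq:lift}
x'=F_1+\Lambda u',\qquad u'^2=F_4-F_2u' .
\end{equation}
Up to $O(3)$, these four series equal $z_1$, $z_2$, $w$ and $z_3K$ respectively.

We now compute modulo $K$. There $g=z_1$ and $w=r(z_1,u)$. So $x'=f_1(z_1,w)$ and $r'(x',u')=f_2(z_1,w)$, and hence
\[
u'^2=f_2-p'(f_1,f_2)\,u' .
\]
The elements $1,u'$ remain a basis modulo $K$. Comparing with \eqref{eq:lift}, we see that $K$ divides both $\Lambda$ and $K_1:=F_2-p'(F_1,F_4)$. Since $K_1=K+O(2)$, the quotient $K_1/K$ has constant term $1$. Thus $F_3=\Lambda/K_1=z_3+O(2)$ is a formal power series. By \eqref{eq:lift}, the mappings
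\[
F=(F_1,F_2,F_3,F_4),\qquad G=(F_1\circ\Phi,F_2\circ\Phi,F_3\circ\Phi,u')
\]
and $h$ satisfy \eqref{eq:triple}.

Now suppose that $(F,G,h)$ is a convergent solution of \eqref{eq:triple}. The deck transformation of $\Phi=\Phi'$ is $\sigma(z,u)=(z,\tilde u)$ with $\tilde u=-u-z_2$, and $G$ commutes with it. So the mapping
\[
\kappa=(\pi,\pi\circ\sigma)=\bigl(z_1+z_3Ku,\ u,\ z_1+z_3K\tilde u,\ \tilde u\bigr)
\]
satisfies $\kappa'\circ G=(h\times h)\circ\kappa$.

Use $\tilde u$ as a coordinate in place of $z_2$. Then $\kappa$ depends only on $z_1,z_3,u,\tilde u$, and its Jacobian determinant in these variables is $\pm K(\tilde u-u)$. The set where $\kappa$ has rank less than $4$ thus has two components, namely the fixed set of $\sigma$ and $\{K=0\}$. As $G$ preserves the fixed set, it takes $\{K=0\}$ to $\{K'=0\}$.

On $\{K=0\}$, the mapping $\pi=(z_1,u)$ is a submersion, and $\pi\circ\sigma=\tau\circ\pi$, where
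\[
\tau(x,u)=\bigl(x,-u-p(x,r(x,u))\bigr).
\]
This is the Moser--Webster involution of $\Sigma$, that is, the deck transformation of $(x,u)\mapsto(x,r(x,u))$. It follows that $h\circ\tau=\tau'\circ h$. So $h$ descends to a biholomorphism of the $(x,w)$-space. Since $h$ is real, this biholomorphism takes $\Sigma$ to $\Sigma'$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:types}.

\end{document}
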